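\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that infinite Hex is arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the infinite Hex of Hamkins and Leonessi, a player wins by building a path whose two ends go to infinity in opposite quadrants.
T\"orm\"a proved that this winning condition is $\Delta^0_5$.
We give a short proof based on one observation: the infinite components of a position in nested quadrants form a forest that is finitely branching from some level on.
We also show that the bound cannot be lowered to $\Sigma^0_4$ or $\Pi^0_4$.
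\end{abstract}

\section{Introduction}

In the game of Hex, black and white take turns claiming the tiles of a finite hexagonal board, and each tries to link one pair of opposite sides.
Hamkins and Leonessi \cite{HaLe23} moved the game to the set $T$ of all tiles in a regular hexagonal tiling of $\R^2$, and proved that it is a draw from the empty position.
On this board, quadrants take the place of sides.
Black wins if there is a sequence $(t_i)_{i \in \Z}$ of black tiles, each adjacent to the next, such that for every $n$ and all sufficiently large $i$, the tile $t_i$ is in $[n,\infty)^2$ and the tile $t_{-i}$ is in $(-\infty,-n]^2$.
White uses the other two quadrants.
We write $\W$ for the set of colorings of $T$ on which black wins.

This definition quantifies over infinite paths, and Hamkins and Leonessi asked whether $\W$ is nevertheless Borel.
T\"orm\"a showed that it is, first with the bound $\Sigma^0_7$ \cite{MO} and then in the following form.

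\begin{theorem}[T\"orm\"a \cite{To23}]
\label{thm:upper}
The set $\W$ is lightface $\Delta^0_5$, and in particular boldface $\mathbf{\Delta}^0_5$.
\end{theorem}

As he notes, Borel determinacy \cite{Ma75} then shows that from any position, one player can force a win or both can force at least a draw.

Our purpose is to give a simpler proof of Theorem~\ref{thm:upper}.
We take two ideas from \cite{To23}, though we use none of its results: applying K\"onig's lemma to infinite black components of nested quadrants (Lemma~1 there), and counting disjoint paths through a gap of bounded width (Lemma~3 there).
The difficulty is that the tree of components can branch infinitely.
T\"orm\"a treats that case separately, by tracing the boundary curves of the black set, comparing their relative positions, and showing that one of them can serve as half of a winning path.
We show instead that infinite branching occurs on only finitely many levels.
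Hence K\"onig's lemma always applies if we start far enough out, and neither the second case nor the boundary curves are needed.

For completeness we also treat lower bounds, independently of Theorem~\ref{thm:upper}.

\begin{theorem}
\label{thm:lower}
The set $\W$ is both $\Sigma^0_4$-hard and $\Pi^0_4$-hard under computable reductions, and both $\mathbf{\Sigma}^0_4$-hard and $\mathbf{\Pi}^0_4$-hard under continuous reductions.
\end{theorem}

The $\Sigma$ statements are due to T\"orm\"a, and we shorten his construction.
The $\Pi$ statements were left open in \cite{To23} and appear to be new.

\section{Definitions and notation}

\subsection{Infinite Hex and discrete geometry}

As in \cite{To23}, the hexagons have two horizontal sides.
We choose coordinates so that one hexagon is centered at the origin and adjacent hexagons have centers at distance $1$, and we identify each tile with its center.
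None of this affects $\W$.
Points of the plane are written $(u,v)$, where $u$ is the \emph{abscissa} and $v$ the \emph{height}.

A \emph{link} is the closed unit segment between two adjacent tiles.
It is a link \emph{of} $X \subset T$ if both of its endpoints are in $X$.
The links form the triangular lattice, so they have the following properties.
\begin{itemize}
\item[(G1)] Two links that meet have a common endpoint.
\item[(G2)] For each $r$ there is a $K$ such that every subset of $\R^2$ of diameter at most $r$ meets at most $K$ links. In particular, bounded sets contain finitely many tiles.
\end{itemize}

Only the black tiles matter for $\W$, so a \emph{coloring} is an element of $\{0,1\}^T$, and $B \subset T$ denotes its set of black tiles.
A \emph{path} is a sequence of tiles, not necessarily distinct, in which consecutive tiles are adjacent.
Connectedness of subsets of $T$ refers to such paths.
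For $n \geq 1$, put
\[
Q^+_n = T \cap [n,\infty)^2, \qquad Q^-_n = T \cap (-\infty,-n]^2, \qquad Q_n = Q^+_n \cup Q^-_n .
\]
For ${*} \in \{+,-\}$, a one-way infinite path \emph{reaches to $*$} if every $Q^*_n$ contains a tail of it.
Thus black wins exactly when some black path reaching to $+$ and some black path reaching to $-$ lie in the same component of $B$.

\subsection{Descriptive set theory}

We identify $\{0,1\}^T$ with $\{0,1\}^\N$ through a computable enumeration of $T$.
A condition on $x \in \{0,1\}^\N$ is $\Sigma^0_k$ if it can be written as $k$ alternating blocks of quantifiers over $\N$, the first existential, followed by a predicate decidable with oracle $x$.
Tiles and finite sets of tiles are coded by natural numbers.
The $\Pi^0_k$ conditions are the negations of these, and $\Delta^0_k = \Sigma^0_k \cap \Pi^0_k$.
Allowing an arbitrary fixed oracle in addition to $x$ gives the Borel classes $\mathbf{\Sigma}^0_k$, $\mathbf{\Pi}^0_k$ and $\mathbf{\Delta}^0_k$, for which see \cite{Ke95}.
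A \emph{reduction} of a set $A$ to $\W$ is a map $\rho$ with $\rho^{-1}(\W) = A$, and $\W$ is \emph{hard} for a class if every set in the class has a reduction to it.

\section{Upper bound}

Fix a coloring with black set $B$.
For $n \geq 1$, a \emph{cluster of level $n$} is an infinite connected component of $B \cap Q_n$.
It lies either in $Q^+_n$ or in $Q^-_n$.
Each cluster of level $n+1$ is contained in a unique cluster of level $n$, and we call it a \emph{child} of that cluster.
Clusters of different levels are regarded as distinct, so the clusters form a forest.
We say that level $n$ is \emph{crowded} if some cluster of level $n$ has infinitely many children.

\begin{lemma}
\label{lem:crowded}
At most eight levels are crowded.
\end{lemma}

\begin{proof}
Let $X \subset Q^+_n$ be a cluster of level $n$ with infinitely many children.
Since $X$ is connected, each child $Y$ has a tile $z$ adjacent to a tile of $X \setminus Y$.
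The latter tile is black and not in $Y$, so it is outside $Q^+_{n+1}$.
Hence one coordinate of $z$ is less than $n+2$.
It follows that infinitely many children of $X$ have a tile with $u < n+2$, or infinitely many have a tile with $v < n+2$.
These two cases and their counterparts in $Q^-_n$ give four \emph{types}, and every crowded level has at least one of them.
It suffices to show that two levels $m$ and $n \geq m+2$ cannot share a type.

Suppose that they do.
We will use only (G1) and (G2), which are preserved by isometries, so we may assume that the type is the first one.
Level $m$ provides infinitely many distinct clusters $Y_i \subset Q^+_{m+1}$ of level $m+1$, with tiles $z_i \in Y_i$ in the strip $0 < u < n$.
Level $n$ provides a cluster $X \subset Q^+_n$ with infinitely many tiles in the strip $n \leq u < n+2$.
By (G2), both families of tiles have unbounded heights, and there is a $K$ such that every segment of length at most $n+2$ meets at most $K$ links.
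Choose a tile $p \in X$ with $u < n+2$, then $2K+2$ of the tiles $z_i$ that are higher than $p$, and then a tile $q \in X$ with $u < n+2$ that is higher than all of these.

Let $\Gamma$ be the closed polygonal curve that follows links of $X$ from $p$ to $q$, runs horizontally to the axis $u = 0$, descends along the axis, and returns horizontally to $p$; see Figure~\ref{fig:curve}.
Its first part lies in the half-plane $u \geq n$.
So the leftward half-line from a chosen $z_i$ crosses $\Gamma$ exactly once, on the axis, and by the even--odd rule $z_i$ is in a bounded component of $\R^2 \setminus \Gamma$.
As $Y_i$ is infinite and connected, some link of $Y_i$ meets $\Gamma$.

Now we count the clusters $Y_i$ that can have such a link.
The axis accounts for none of them, and each horizontal segment for at most $K$.
By (G1), the first part of $\Gamma$ accounts only for those that share a tile with $X$.
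There is at most one of these, because $X$ is a connected subset of $B \cap Q_{m+1}$.
The total is at most $2K+1$, but we chose $2K+2$.
\end{proof}

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[black!8] (0,0) rectangle (3,4);
\draw[densely dotted] (0,-0.6) node[below] {$u=0$} -- (0,0);
\draw[densely dotted] (0,4) -- (0,5);
\draw[densely dotted] (3,-0.6) node[below] {$u=n$} -- (3,5);
\draw[thick,dashed] (3.4,4) -- (0,4) -- (0,0) -- (3.4,0);
\draw[very thick,rounded corners] (3.4,0) -- (5,0.3) -- (5.6,1.4) -- (4.7,2.2) -- (5.3,3.4) -- (3.4,4);
\fill (3.4,0) circle (0.08) node[below right] {$p$};
\fill (3.4,4) circle (0.08) node[above right] {$q$};
\node at (5.7,2.3) {$X$};
\draw[->,rounded corners] (0.9,3.1) -- (1.5,3.1) -- (1.5,4.9);
\draw[->,rounded corners] (0.9,2) -- (3.4,2) -- (3.4,2.8) -- (2,3.3) -- (2,4.9);
\draw[->,rounded corners] (0.9,0.9) -- (4.3,0.9) -- (3.9,3.1) -- (2.5,3.6) -- (2.5,4.9);
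\fill (0.9,0.9) circle (0.06) node[left] {$z_1$};
\fill (0.9,2) circle (0.06) node[left] {$z_2$};
\fill (0.9,3.1) circle (0.06) node[left] {$z_3$};
\end{tikzpicture}
\end{center}
\caption{The curve $\Gamma$. A cluster $Y_i$ that avoids $X$ has to leave through one of the two horizontal segments.}
\label{fig:curve}
\end{figure}

Call a cluster of level $n$ \emph{tall} if it contains clusters of all levels $k \geq n$.
Let $\theta(n)$ be the statement that some component of $B$ contains two tall clusters of level $n$, one in $Q^+_n$ and one in $Q^-_n$.

\begin{lemma}
\label{lem:konig}
If black wins, then $\theta(n)$ holds for all $n$.
Conversely, if $\theta(n)$ holds and no level $k \geq n$ is crowded, then black wins.
\end{lemma}

\begin{proof}
A black path that reaches to $*$ has, for every $k$, a tail inside a cluster of level $k$ in $Q^*_k$.
These clusters are nested, so all of them are tall.
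This proves the first claim.

For the second, let $X_n \subset Q^*_n$ be either of the clusters given by $\theta(n)$.
Its descendants form an infinite, finitely branching tree.
K\"onig's lemma yields clusters $X_n \supset X_{n+1} \supset \cdots$ with $X_k$ of level $k$.
Pick tiles $a_k \in X_k$ and join $a_k$ to $a_{k+1}$ by a path in $X_k \subset Q^*_k$.
Together these form a path in $X_n$ that reaches to $*$.
The two paths so obtained lie in one component of $B$, so black wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\sigma(n)$ be the statement that level $n$ is not crowded.
By Lemma~\ref{lem:crowded}, it holds for all large $n$.
Therefore Lemma~\ref{lem:konig} gives
\begin{equation}
\label{eq:main}
\text{black wins} \iff \forall n \; \theta(n) \iff \exists n \; \bigl( \theta(n) \wedge \forall k \geq n \; \sigma(k) \bigr).
\end{equation}

It remains to count quantifiers.
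Write $a \sim b$ if a finite path in $B$ joins the tiles $a$ and $b$, and $a \sim_n b$ if a finite path in $B \cap Q_n$ does.
These relations are $\Sigma^0_1$.
Let $\psi(n,a)$ say that $a$ lies in a cluster of level $n$.
This is $\Pi^0_1$: it holds exactly when for every $r$, one of the finitely many self-avoiding paths of length $r$ from $a$ lies in $B \cap Q_n$.
The tile $a$ lies in a tall cluster of level $n$ if and only if it satisfies the $\Pi^0_3$ formula
\[
\tau(n,a) = \forall k \geq n \enspace \exists b : \enspace a \sim_n b \wedge \psi(k,b).
\]
Finally, with $F$ ranging over finite sets of tiles,
\begin{align*}
\theta(n) &\iff \exists a \in Q^+_n \enspace \exists b \in Q^-_n : \enspace a \sim b \wedge \tau(n,a) \wedge \tau(n,b), \\
\sigma(n) &\iff \forall a \enspace \exists F \enspace \forall b : \enspace \bigl( a \sim_n b \wedge \psi(n+1,b) \bigr) \rightarrow \bigvee_{c \in F} b \sim_{n+1} c .
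\end{align*}
Thus $\theta$ is $\Sigma^0_4$.
In the last line, the part after the colon is a Boolean combination of $\Sigma^0_1$ conditions, hence $\Pi^0_2$, and so $\sigma$ is $\Pi^0_4$.
The first formula in \eqref{eq:main} is therefore $\Pi^0_5$, and the second is $\Sigma^0_5$.
\end{proof}

\begin{remark}
\label{rem:boolean}
The proof in \cite{To23} presents $\W$ as a finite Boolean combination of $\Sigma^0_4$ sets, and we recover this too.
Let $\gamma_j(n)$ be the $\Sigma^0_4$ statement that at least $j$ of the levels $k < n$ are crowded.
By the two lemmas, black wins if and only if
\[
\bigvee_{j=0}^{8} \Bigl( \exists n \, \bigl( \gamma_j(n) \wedge \theta(n) \bigr) \wedge \neg \exists n \, \gamma_{j+1}(n) \Bigr).
\]
\end{remark}

\section{Lower bound}

We now turn to Theorem~\ref{thm:lower}.
Both reductions start from the classical fact that tending to infinity is a $\Pi^0_3$-complete property of integer sequences \cite[Section~23.A]{Ke95}.
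We prove it in the form that we need.

\begin{lemma}
\label{lem:normal}
Let $A \subset \{0,1\}^\N$ be $\Sigma^0_4$.
There are functions $f_i : \N \to \N$, computable uniformly from $i \in \N$ and $x \in \{0,1\}^\N$, with $|f_i(j+1) - f_i(j)| \leq 1$ for all $j$, such that $f_i \to \infty$ for all large $i$ if $x \in A$, and for no $i$ if $x \notin A$.
\end{lemma}

\begin{proof}
Since $\Pi^0_3$ is effectively closed under finite unions, $A$ is an increasing union of sets $A_i = \{ x : \forall b \, \exists c \, \forall d \; R(i,b,c,d,x) \}$ with $R$ decidable.
Fix $i$ and $x$.
Let $c_b(j)$ be the least $c \leq j$ such that $R(i,b,c,d,x)$ holds for all $d \leq j$, or $j+1$ if there is none.
Then $x \in A_i$ if and only if every function $c_b$ is eventually constant.
Let $f_i(j)$ be the least $b \leq j$ with $c_b(j+1) \neq c_b(j)$, or $j$ if there is none.
Then $x \in A_i$ if and only if $f_i \to \infty$.
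Inserting the intermediate integers between consecutive terms of $f_i$ preserves this equivalence and gives the bound on the increments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $A$ and $f_i$ as in Lemma~\ref{lem:normal}.
We reduce first $A$ and then its complement to $\W$.
In each case we draw a connected set $S \subset \R^2$ made of segments with integer endpoints, and blacken the closed hexagons that meet it.
Only finitely many of the segments will meet a given square, and they can be computed from $x$, so the reductions are computable.
Every black tile is within distance $1$ of $S$.
Since hexagons that touch are adjacent, $B$ is connected, and every polygonal curve in $S$ is followed within distance $1$ by a black path.
Both drawings include the half-lines from the origin to the southwest and to the north.
Hence black wins if and only if some black path reaches to $+$.

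\emph{Reduction of $A$.}
Following \cite{To23}, we attach infinitely many branches to the northward half-line.
Define
\[
h_i(j) = 10 i + \min_{k \geq i} \bigl( f_k(j) + k \bigr).
\]
This is computable, as only indices $k \leq f_i(j) + i$ matter.
For any $M$, the terms with $k \geq M$ are at least $M$, so $h_i \to \infty$ if and only if $f_k \to \infty$ for all $k \geq i$.
Thus $x \in A$ if and only if some $h_i$ tends to infinity.

Extend each $h_i$ to $[0,\infty)$ by linear interpolation and add its graph to $S$.
If $h_i \to \infty$, this graph gives a black path that reaches to $+$.
Conversely, the $h_i$ are $1$-Lipschitz and $h_{i+1} \geq h_i + 10$, so distinct graphs are at distance at least $5$.
A black path that reaches to $+$ therefore eventually stays within distance $1$ of a single graph, say that of $h_i$, and its tiles then satisfy $|v - h_i(u)| \leq 2$.
Along the path, $v$ tends to infinity and $u$ tends to infinity in steps of size at most $1$.
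Hence $h_i \to \infty$.

\emph{Reduction of the complement of $A$.}
Fix a computable bijection $\langle \cdot,\cdot \rangle : \N^2 \to \N$.
Call $k = \langle i,j \rangle$ \emph{stuck} if $f_i(j') > f_i(j)$ for all $j' > j$.
Then $f_i \to \infty$ if and only if $\langle i,j \rangle$ is stuck for infinitely many $j$.
Indeed, if $f_i \to \infty$, then the last position at which any given tail of $f_i$ attains its minimum is such a $j$.
In the other direction, the values at such positions strictly increase, and each is a lower bound for all later values.

This time, add to $S$ the half-lines $L_k = [0,\infty) \times \{10k\}$ for $k \in \N$.
For $k = \langle i,j \rangle$, join $L_k$ to $L_{k+1}$ by a vertical \emph{rung} at abscissa $i$, and by a further rung at abscissa $k + j'$ for each $j' > j$ with $f_i(j') \leq f_i(j)$.

If $x \in A$, fix $i$ with $f_i \to \infty$.
For each of the infinitely many stuck $k = \langle i,j \rangle$, all black tiles with height in $[10k+4, 10k+6]$ have abscissa at most $i+1$.
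A path whose height tends to infinity visits all but finitely many of these bands, so no black path reaches to $+$.

If $x \notin A$, choose for every $k$ a rung from $L_k$ to $L_{k+1}$, with abscissa at least $k$ unless $k$ is stuck.
For each $i$, only finitely many $\langle i,j \rangle$ are stuck, so the chosen abscissas tend to infinity.
Climbing the chosen rungs in order, and moving between them along the $L_k$, gives a black path that reaches to $+$.

Both arguments relativize to any oracle.
Maps computable from an oracle are continuous, so the boldface statements follow.
\end{proof}

\section{Conclusion}

Since the Borel hierarchy is strict, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $\W$ belongs to $\mathbf{\Delta}^0_5$ but to neither $\mathbf{\Sigma}^0_4$ nor $\mathbf{\Pi}^0_4$.
This answers Problem~1 of \cite{To23} as far as the classes $\mathbf{\Sigma}^0_k$, $\mathbf{\Pi}^0_k$ and $\mathbf{\Delta}^0_k$ are concerned.
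By Remark~\ref{rem:boolean}, $\W$ lies on a finite level of the difference hierarchy over $\mathbf{\Sigma}^0_4$ \cite[Section~22.E]{Ke95}.
We have not addressed this finer form of T\"orm\"a's question.

\begin{problem}
Which is the least level of the difference hierarchy over $\mathbf{\Sigma}^0_4$ that contains $\W$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{HaLe23}
J.~D. Hamkins and D.~Leonessi.
Infinite Hex is a draw.
\emph{Integers}, 23, Paper No.~G6, 2023.

\bibitem{Ke95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Ma75}
D.~A. Martin.
Borel determinacy.
\emph{Annals of Mathematics}, 102(2):363--371, 1975.

\bibitem{MO}
I.~T\"orm\"a.
Answer to a question of J.~D. Hamkins on the complexity of the winning condition in infinite Hex.
MathOverflow, 2023.

\bibitem{To23}
I.~T\"orm\"a.
Infinite Hex is arithmetic.
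arXiv:2310.08112, 2023.

\end{thebibliography}

\end{document}
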